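\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RA}{\mathcal{RA}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\fpos}{\mathcal{P}_\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\twoheadrightarrow}
\newcommand{\mto}{\twoheadrightarrow^{m}}
\newcommand{\hd}{\triangleright}
\newcommand{\std}{\rightsquigarrow}
\newcommand{\lift}[1]{\mathrel{\overline{#1}}}
\newcommand{\E}{\Rightarrow}
\newcommand{\I}{\lift{\Rightarrow}}
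\newcommand{\Hd}{\mapsto}
\newcommand{\cut}{\succeq}

\title{Partial Order Infinitary Term Rewriting\\ Beyond Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For orthogonal term rewriting systems with finite left-hand sides, Bahr
  showed that strong partial order convergence reaches the same terms as
  strong metric convergence in the Böhm extension. He derived infinitary
  normalisation, confluence and compression. We study these results
  without his hypotheses. Normalisation and an adapted form of the
  correspondence hold in every system. Compression holds in every
  left-linear system with finite left-hand sides.

  The remaining results depend on one condition, which we call
  $\bot$-consistency: a term that admits infinitely many root steps has no
  normal form other than $\bot$. The correspondence with root-active terms
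  holds in every left-linear, $\bot$-consistent system. Our main result is
  that a weakly orthogonal system, even with infinite left-hand sides, is
  infinitarily confluent if and only if it is $\bot$-consistent. Almost
  orthogonal systems always satisfy the condition. Unlike in the metric
  model, the absence of collapsing rules does not ensure confluence of
  weakly orthogonal systems.
\end{abstract}

\section*{Introduction}

Infinitary term rewriting assigns outcomes to reductions of transfinite
length. In the metric model \cite{kksv95}, a reduction has an outcome only
if its steps move ever deeper into the term. In Bahr's partial order model
\cite{bahr14} every continuous reduction has an outcome, with $\bot$ at the
places that never settle. The two notions are called strong
$m$-convergence and strong $p$-convergence.

The main theorem of \cite{bahr14}, Theorem~6.12, concerns systems that are
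orthogonal and have finite left-hand sides. It says that strong
$p$-reachability is strong $m$-reachability in the Böhm extension of
Kennaway, van Oostrom and de Vries \cite{kov99}, which may contract
root-active terms to $\bot$. Infinitary confluence, infinitary
normalisation and compression to length $\omega$ follow. Bahr asks whether
compression needs orthogonality, and whether confluence extends to weakly
orthogonal systems without collapsing rules, as it does in the metric model
\cite{eghko14}. He also expects his results to extend to almost orthogonal
systems.

We answer both questions in the negative and confirm the expectation. More
generally, we prove the following. A term is \emph{fragile} if it starts a
reduction with infinitely many root steps, and a system is
\emph{$\bot$-consistent} if fragile terms have no normal form but $\bot$.
\begin{itemize}
\item \emph{Every} system is infinitarily normalising, and its
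  $p$-reachability is $m$-reachability in the extension that contracts
  fragile terms to $\bot$ (Theorems~\ref{thm:bohm} and~\ref{thm:wn}).
\item Every left-linear system with finite left-hand sides has the
  compression property (Theorem~\ref{thm:compr}).
\item Bahr's main theorem holds in every left-linear, $\bot$-consistent
  system. For infinite left-hand sides, root-activeness has to be defined
  by transfinite reductions (Theorem~\ref{thm:ra}).
\item A weakly orthogonal system is infinitarily confluent iff it is
  $\bot$-consistent (Theorem~\ref{thm:main}). Every almost orthogonal
  system is $\bot$-consistent (Proposition~\ref{prop:ao}). Neither
  statement has a finiteness hypothesis.
\end{itemize}

The last item takes most of the work. With infinite left-hand sides there
is no compression, and creating a single redex may take infinitely many
steps. Instead of the length of a reduction we therefore use an ordinal
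rank that projections preserve. From the literature we use only the
description of limits in Fact~\ref{fact:lim}.

\subsubsection*{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:any} treats
arbitrary systems. Section~\ref{sec:ll} proves a standardisation theorem
for left-linear systems and derives compression and the correspondence with
root-active terms. Section~\ref{sec:comm} establishes a commutation
property of ranked reductions, from which Section~\ref{sec:cr} obtains the
confluence results. Section~\ref{sec:concl} discusses related work and
what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Terms and Rules}

\emph{Terms} are finite or infinite trees over a signature $\Sigma$ of
symbols of finite arity, a constant $\bot\notin\Sigma$, and variables. A
term without $\bot$ is \emph{total}. In the notation
$f(t_0,\dots,t_{k-1})$, or $f(\vec t\,)$, the symbol $f$ may also be a
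variable or $\bot$, with $k=0$. We write $\pos(t)$ for the positions of
$t$, $\fpos(t)$ for those that carry a symbol of $\Sigma$, and $\eps$ for
the root. The notations $t(\pi)$, $t|_\pi$ and $t[s]_\pi$ are as usual. For
a prefix-closed set $P\subseteq\pos(t)$, we let $\partial P$ be the set of
minimal positions of $t$ outside $P$.

A \emph{term rewriting system} (TRS) $\R$ is a set of rules $l\to r$
between total terms, where $l$ is not a variable and contains all variables
of $r$. Both sides may be infinite. $\R$ is \emph{left-finite} if all
left-hand sides are finite, and \emph{left-linear} if no variable occurs
twice in one of them. A \emph{redex} is an instance of a left-hand side,
and a \emph{normal form} is a term none of whose subterms is a redex. If
$l$ is linear, then $t$ is an instance of $l$ iff $t$ agrees with $l$ on
$\fpos(l)$.

An \emph{overlap} is an equation $l\sigma|_\pi=l'\sigma'$, where $l\to r$
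and $l'\to r'$ are rules and $\pi\in\fpos(l)$. A left-linear TRS is
\emph{weakly orthogonal} if $r\sigma=l\sigma[r'\sigma']_\pi$ for every
overlap. It is \emph{almost orthogonal} if in addition always $\pi=\eps$,
and \emph{orthogonal} if moreover the two rules are always the same.

Relations are composed from left to right, and are extended pointwise to
substitutions. For a relation $X$ on terms, $s\lift{X}t$ means that
$s=f(\vec s\,)$ and $t=f(\vec t\,)$ with $s_i\mathrel{X}t_i$ for all $i$.

\subsection{Reductions}

Order terms by letting $s\le_\bot t$ if $s$ arises from $t$ by replacing
subterms with $\bot$. A sequence of steps
$(t_\iota\to_{\pi_\iota}t_{\iota+1})_{\iota<\alpha}$ \emph{strongly
$p$-converges} to $t_\alpha$ if
$t_\lambda=\liminf_{\iota\to\lambda}t_\iota[\bot]_{\pi_\iota}$ for each
limit ordinal $\lambda\le\alpha$. The limit inferior always exists. It
\emph{strongly $m$-converges} to $t_\alpha$ if, at each such $\lambda$, the
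depths $|\pi_\iota|$ tend to infinity and $t_\lambda$ is the metric limit
of the $t_\iota$; here $\bot$ is an ordinary constant. We write
$t_0\pto t_\alpha$ and $t_0\mto t_\alpha$, respectively. Without
qualification, the words \emph{reduction}, \emph{reduct} and
\emph{confluent} refer to $\pto$. A \emph{normal form of $s$} is a reduct
of $s$ that is a normal form.

In a reduction of limit length, a position is \emph{volatile} if steps take
place there cofinally often. It is \emph{outermost-volatile} if, in
addition, none of its proper prefixes is volatile.

\begin{fact}[limits, {\cite[Lemmas~3.11 and~3.14]{bahr14}}]
  \label{fact:lim}
  Consider a reduction of limit length $\lambda$. If $\beta<\lambda$,
  $\pi\in\pos(t_\beta)$, and no step from $\beta$ on is at a prefix of
  $\pi$, then $t_\lambda(\pi)=t_\beta(\pi)$. If $\pi$ is
  outermost-volatile, then $t_\lambda(\pi)=\bot$. Every position of
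  $t_\lambda$ is of one of these two kinds.
\end{fact}

In particular ${\mto}\subseteq{\pto}$. A reduction is \emph{destructive} if
the root is volatile in it, and a term is \emph{fragile} if it starts a
destructive reduction \cite{bahr14}. A term with a fragile reduct is
itself fragile. A term is \emph{stable} if none of its reducts is a redex.

\begin{lem}[basic properties]
  \label{lem:basic}
  Let $S$ be a reduction from $s$ to $t$.
  \begin{enumerate}
  \item $S$ yields reductions $s\sigma\pto t\sigma$ and
    $u[s]_\pi\pto u[t]_\pi$ for all $\sigma$, $u$ and $\pi\in\pos(u)$.
  \item Let $P\subseteq\pos(s)$ be prefix-closed. If $S$ has no step in
    $P$, then $t$ agrees with $s$ on $P$, and for each $\pi\in\partial P$
    there is a reduction $s|_\pi\pto t|_\pi$ no longer than $S$.
  \item If $S$ has infinitely many root steps, then $S$ is destructive and
    $t=\bot$.
  \end{enumerate}
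\end{lem}
\begin{proof}
  For (i) and (ii), use induction on the length and read off the limits
  from Fact~\ref{fact:lim}. In (ii), the reduction from $s|_\pi$ consists
  of the steps at or below $\pi$. For (iii), the prefix of $S$ that ends at
  the supremum of the first $\omega$ root steps converges to $\bot$. No
  step applies to $\bot$, so this prefix is all of $S$.
\end{proof}

The next lemma assembles a reduction level by level.

\begin{lem}[layering]
  \label{lem:layer}
  If $X\subseteq{\pto}\circ\overline X$, then $X\subseteq{\pto}$. In
  particular, $\sigma\pto\sigma'$ implies $t\sigma\pto t\sigma'$. The same
  holds with $\mto$ in place of $\pto$.
\end{lem}
\begin{proof}
  Given $s\mathrel X t$, choose terms $s_\pi\mathrel X t|_\pi$ for
  $\pi\in\pos(t)$, top-down, with $s_\eps=s$ and
  $s_\pi\pto t(\pi)(s_{\pi0},s_{\pi1},\dots)$. Perform these reductions at
  their positions $\pi$, in order of increasing depth. There are finitely
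  many at each depth. After those of depth $d$, the term agrees with $t$ up
  to depth $d$ and all later steps are deeper. So the outcome is $t$. For
  the special case, let $X$ consist of all pairs $(u\sigma,u\sigma')$ and
  $(u,u)$.
\end{proof}

\begin{lem}[patterns in almost orthogonal systems]
  \label{lem:pattern}
  Let $l\to r$ be a rule of an almost orthogonal TRS. A reduction from
  $l\sigma$ without root steps ends in a term $l\sigma'$ with
  $\sigma\pto\sigma'$. Moreover, $l\sigma|_\pi$ is stable for each
  $\pi\in\fpos(l)\setminus\{\eps\}$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:basic}(ii), the first step at a position in $\fpos(l)$
  is applied to an instance of $l$. It gives an overlap, so it is a root
  step. Hence a reduction without root steps has no step in $\fpos(l)$.
  Both claims follow.
\end{proof}

\section{Strong $p$-Convergence in Arbitrary Systems}
\label{sec:any}

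The correspondence between the two models needs no hypothesis if the Böhm
extension is built from the fragile terms, including those that contain
$\bot$. The ``only if'' direction below is a variant of
\cite[Proposition~6.3]{bahr14}.

\begin{thm}[$p$-reachability = $m$-reachability with $\bot$-rules]
  \label{thm:bohm}
  Let $\R$ be any TRS. Let $F$ be a set of terms other than $\bot$ that
  contains all fragile terms and only terms that reduce to $\bot$. Let $\B$
  extend $\R$ by the rules $u\to\bot$ for $u\in F$. Then $s\pto_\R t$ iff
  $s\mto_\B t$.
\end{thm}
\begin{proof}
  Let $X_\alpha$ be reachability by $\R$-reductions of length at most
  $\alpha$. We show $X_\alpha\subseteq{\mto_\B}$ by induction on $\alpha$.
  By Lemma~\ref{lem:layer}, it suffices to show
  $X_\alpha\subseteq{\mto_\B}\circ\overline{X_\alpha}$. A destructive
  reduction is replaced by one step $s\to\bot$. Any other reduction has
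  finitely many root steps. Let $u$ be the term after the last one, or
  $u=s$ if there is none. The part before the last root step is shorter
  than $\alpha$, so $s\mto_\B u$. By Lemma~\ref{lem:basic}(ii),
  $u\lift{X_\alpha}t$.

  Conversely, in a reduction $s\mto_\B t$, replace each contraction
  $u\sigma\to\bot$ with $u\in F$ by a reduction $u\sigma\pto_\R\bot$ at the
  same position. The new steps are at least as deep as the step they
  replace. By Fact~\ref{fact:lim}, the limits of the original reduction are
  preserved.
\end{proof}

\begin{thm}[infinitary normalisation]
  \label{thm:wn}
  In every TRS, every term has a normal form.
\end{thm}
\begin{proof}
  Every term $s$ has a stable reduct. Otherwise every reduct of $s$ reduces
  to a redex, so $s$ reduces to the stable term $\bot$ by infinitely many
  root steps. Choose a stable reduct $f(\vec s\,)$ of each $s$, and define
  corecursively $N(s)=f(N(s_0),N(s_1),\dots)$. By Lemma~\ref{lem:layer},
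  $s\pto N(s)$ for all $s$. Hence $N(s)$ is a reduct of $f(\vec s\,)$ and
  is not a redex. Every subterm of $N(s)$ is of the form $N(s')$.
\end{proof}

Consequently, a TRS is confluent iff each term has only one normal form.
The following special case of this uniqueness will be decisive.

\begin{defi}[$\bot$-consistency]
  A TRS is \emph{$\bot$-consistent} if no fragile term has a normal form
  other than $\bot$. By Theorem~\ref{thm:wn}, every reduct of a fragile
  term then reduces to $\bot$.
\end{defi}

\section{Left-Linear Systems}
\label{sec:ll}

Throughout this section $\R$ is left-linear.

\subsection{Standardisation}

We rearrange reductions so that a root step is preceded only by the work
that exposes its pattern. The proof follows the coinductive standardisation
argument of Endrullis and Polonsky \cite{ep13} for the lambda calculus.

\begin{defi}[head evaluation]
  \label{def:hd}
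  Given a relation $\hd$ and a prefix-closed set $P\subseteq\pos(w)$, write
  $s\gg_P w$ if there are terms $s_\pi$, for $\pi\in P\cup\partial P$, such
  that $s_\eps=s$ and
  \[
    s_\pi\hd w(\pi)(s_{\pi0},s_{\pi1},\dots)\quad(\pi\in P),
    \qquad\qquad s_\pi=w|_\pi\quad(\pi\in\partial P).
  \]
  The statements on the left are the \emph{premises}. From now on, $\hd$ is
  the least reflexive relation such that $s\gg_{\fpos(l)}l\sigma$ implies
  $s\hd r\sigma$ for every rule $l\to r$.
\end{defi}

Derivations of $s\hd t$ are well-founded, but may branch infinitely.

\begin{lem}[head evaluation]
  \label{lem:hd}
  The relation $\hd$ is transitive and contains all root steps. Both $\hd$
  and $\gg_P$ are contained in $\mto$. If $\R$ is left-finite, then
  ${\hd}\subseteq{\to^*}$. Replacing all occurrences of $\bot$ by a fixed
  term turns a derivation of $\hd$ into one of the same shape.
\end{lem}
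\begin{proof}
  A root step is derived from reflexive premises. The other claims follow
  by induction on derivations. For transitivity, given $s\hd t\hd u$, apply
  the induction hypothesis to the premise of $t\hd u$ at $\eps$. For the
  inclusions in $\mto$, use Lemma~\ref{lem:layer}. In the left-finite case
  each inference has finitely many premises. The last claim holds because
  rules do not contain $\bot$.
\end{proof}

Let $\std$ be the largest subrelation of $\pto$ such that $s\std t$ implies
\begin{equation}
  \label{eq:std}
  s\text{ is fragile and }t=\bot,\qquad\text{or}\qquad
  s\hd u\lift{\std}t\text{ for some }u.
\end{equation}

\begin{thm}[standardisation]
  \label{thm:std}
  If $s\pto t$, then $s\std t$.
\end{thm}
\begin{proof}
  By maximality and Lemmas~\ref{lem:layer} and~\ref{lem:hd}, the relation
  $\std$ is reflexive, it contains ${\hd}\circ{\std}$, and
  $\sigma\std\sigma'$ implies $t\sigma\std t\sigma'$.

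  We first show that $s\std t\hd u$ implies $s\std u$, by induction on the
  derivation of $t\hd u$. The reflexive case is trivial. Otherwise
  $u=r\sigma$, and $t\gg_{\fpos(l)}l\sigma$ is witnessed by terms $t_\pi$.
  We choose terms $s_\pi\std t_\pi$ top-down, starting with $s_\eps=s$. For
  $\pi\in\fpos(l)$, the induction hypothesis gives
  $s_\pi\std l(\pi)(t_{\pi0},\dots)$. As $l(\pi)\ne\bot$, condition
  \eqref{eq:std} yields $s_\pi\hd l(\pi)(s_{\pi0},\dots)$ with
  $s_{\pi i}\std t_{\pi i}$. Since $l$ is linear, the terms $s_\pi$ at its
  variable positions define a substitution $\sigma_0\std\sigma$ with
  $s\gg_{\fpos(l)}l\sigma_0$. Thus $s\hd r\sigma_0\std r\sigma$.

  Now let $Y_\alpha$ relate $s$ to $t$ if $s\std s'$ for some $s'$ with a
  reduction $S$ to $t$ of length at most $\alpha$. We show
  $Y_\alpha\subseteq{\std}$ by induction on $\alpha$, by checking that
  $Y_\alpha$ satisfies \eqref{eq:std}. If $S$ is destructive, then $s$ is
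  fragile and $t=\bot$. Otherwise, let $u$ be the term after the last root
  step of $S$, or $u=s'$ if there is none. The induction hypothesis and the
  previous paragraph give $s\std u$. If $s$ is fragile and $u=\bot$, then
  $t=\bot$. Otherwise $s\hd v\lift{\std}u$, and $v\lift{Y_\alpha}t$ by
  Lemma~\ref{lem:basic}(ii). Taking $s'=s$ gives the theorem.
\end{proof}

\begin{cor}[standard forms of reductions]
  \label{cor:std}\leavevmode
  \begin{enumerate}
  \item If $p$ is total and linear and $s\pto p\sigma$, then
    $s\gg_{\fpos(p)}p\sigma_0$ for some $\sigma_0\pto\sigma$.
  \item If $s\pto t$, then there are a set $F$ of $\bot$-positions of $t$
    and a term $w$, obtained from $t$ by putting fragile terms at the
    positions in $F$, such that $s\gg_P w$ for $P=\pos(t)\setminus F$.
  \item If $s=f(\vec s\,)$ is fragile, then there are a rule $l\to r$ with
    $l=f(\vec l\,)$ and a substitution $\sigma$ such that
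    $s_i\gg_{\fpos(l_i)}l_i\sigma$ for all $i$ and $r\sigma$ is fragile. In
    particular, $s\hd r\sigma$ by a derivation that ends in a root step.
  \end{enumerate}
\end{cor}
\begin{proof}
  For (i) and (ii), unfold \eqref{eq:std}. In (ii), $F$ consists of the
  positions at which the first alternative is used. For (iii), let
  $l\tau\to r\tau$ be the first root step of a destructive reduction from
  $s$. Then $r\tau$ is fragile and $s_i\pto l_i\tau$. By (i) and linearity
  we obtain $\sigma\pto\tau$ with $s_i\gg_{\fpos(l_i)}l_i\sigma$. Since
  $r\sigma\pto r\tau$, the term $r\sigma$ is fragile.
\end{proof}

\subsection{Compression}

\begin{thm}[Compression Lemma]
  \label{thm:compr}
  In a left-linear, left-finite TRS, $s\pto t$ implies that there is a
  reduction from $s$ to $t$ of length at most $\omega$.
\end{thm}
\begin{proof}
  Take $P$, $F$ and the terms $s_\pi$ from Corollary~\ref{cor:std}(ii). By
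  Lemma~\ref{lem:hd}, the premise at each $\pi\in P$ is a finite reduction.
  For $\pi\in F$, iterating Corollary~\ref{cor:std}(iii) gives an infinite
  succession of finite reductions from $s_\pi$, each ending in a root step.
  At stage $d=0,1,\dots$, perform the premise at each $\pi\in P$ of depth
  $d$. Then perform the next finite reduction at each $\pi\in F$ of depth
  at most $d$. Every stage is finite. After stage $|\pi|$, a position
  $\pi\in P$ carries $t(\pi)$, and no step is at a prefix of $\pi$. The
  positions in $F$ are outermost-volatile. By Fact~\ref{fact:lim}, the
  outcome is $t$.
\end{proof}

Left-linearity is needed \cite[Section~6]{bahr14}, and so is
left-finiteness (Example~\ref{ex:inf}).

\subsection{Root-Active Terms}

A total term is \emph{root-active} if every term reached from it by a
finite reduction has a finite reduction to a redex. Let $\RA$ be the set of
these terms. Let $\RA^\infty$ be defined in the same way, with $\mto$ in
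place of both finite reductions. The \emph{Böhm extension} w.r.t.\ a set
$A$ of total terms \cite{kov99} adds a rule $u\to\bot$ for each $u\ne\bot$
that can be turned into a term in $A$ by replacing its occurrences of
$\bot$ with terms in $A$.

\begin{thm}[$p$-reachability = Böhm-reachability]
  \label{thm:ra}
  Let $\R$ be left-linear and $\bot$-consistent, and let $\B$ be its Böhm
  extension w.r.t.\ $\RA^\infty$. Then $s\pto_\R t$ iff $s\mto_\B t$. If
  $\R$ is left-finite, then $\RA^\infty=\RA$.
\end{thm}
\begin{proof}
  Terms in $\RA^\infty$ or $\RA$ are clearly fragile. Conversely, let $t$
  be total and fragile, and let $t\mto t'$. Then $t'$ is total, and
  $t'\pto\bot$ by $\bot$-consistency. Since $\mto$ preserves totality,
  $t'\hd\bot$ is impossible. So $t'$ is fragile by Theorem~\ref{thm:std}.
  By Corollary~\ref{cor:std}(iii) and Lemma~\ref{lem:hd}, $t'$ reaches a
  redex by $\mto$, and by a finite reduction if $\R$ is left-finite. Hence
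  $\RA^\infty$ is the set of total fragile terms, and so is $\RA$ in the
  left-finite case.

  It remains to check that the left-hand sides of the added rules form a
  set as in Theorem~\ref{thm:bohm}. If $u$ is one of them, then it arises
  from a fragile term $u'$ by replacing fragile subterms with $\bot$. So
  $u'\pto u$ by Lemma~\ref{lem:layer}, and $u\pto\bot$ by
  $\bot$-consistency. Conversely, let $u$ be fragile. By
  Corollary~\ref{cor:std}(iii) and Lemma~\ref{lem:hd}, it stays fragile
  when all its occurrences of $\bot$ are replaced by a fixed term.
  Replacing them by a variable gives some $\Omega\in\RA^\infty$. Replacing
  them by $\Omega$ shows that $u\to\bot$ is a rule of $\B$.
\end{proof}

\begin{exa}[infinite left-hand sides]
  \label{ex:inf}
  The rules $a\to h(a)$ and $g(h^\omega)\to g(a)$ are orthogonal. We have
  $g(a)\pto\bot$ in $\omega^2$ steps, but no reduction from $g(a)$ of
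  length at most $\omega$ has a root step. Moreover $\RA=\emptyset$,
  because neither contractum has a finite reduction to a redex. So
  compression fails, and the Böhm extension w.r.t.\ $\RA$ does not capture
  $\pto$.
\end{exa}

\subsection{Confluence of Left-Finite Systems}

A term may reduce to $\bot$ without being fragile, by means of a collapsing
rule. Such terms are also covered by $\bot$-consistency.

\begin{lem}[terms that reduce to $\bot$]
  \label{lem:bot}
  If $\R$ is $\bot$-consistent and $s\pto\bot$, then $\bot$ is the only
  normal form of $s$.
\end{lem}
\begin{proof}
  We may assume that $s$ is neither $\bot$ nor fragile. Then $s\hd\bot$ by
  Theorem~\ref{thm:std}, and the last rule of the derivation has the form
  $l\to x$. The term $\Omega$ that solves $\Omega=l\{x\mapsto\Omega\}$
  contracts to itself at the root, so it is fragile. Let $s'$ be $s$ with
  $\Omega$ in place of $\bot$. Then $s'\hd\Omega$, so $s'$ is fragile. As
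  $s'\pto s$, every normal form of $s$ is a normal form of $s'$.
\end{proof}

\begin{prop}[local criterion for confluence]
  \label{prop:local}
  A left-linear, left-finite TRS is confluent iff it is $\bot$-consistent
  and, for each step $s\to t$, every normal form of $s$ is a normal form of
  $t$.
\end{prop}
\begin{proof}
  The conditions are clearly necessary. Assume that they hold, and let
  $n,n'$ be normal forms of $s$. It suffices to show that $n$ and $n'$ have
  the same root symbol, and that corresponding arguments are again normal
  forms of a common term. If one of them is $\bot$, so is the other, by
  Lemma~\ref{lem:bot}. Otherwise $s$ is not fragile, so $s\to^*u$ for some
  $u$ from which no finite reduction contains a root step. By assumption,
  $u\pto n$ and $u\pto n'$. By Lemma~\ref{lem:hd}, $u\hd v$ implies $v=u$.
  Theorem~\ref{thm:std} now gives $u\lift{\pto}n$ and $u\lift{\pto}n'$.
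\end{proof}

\begin{exa}[the local criterion needs left-finiteness]
  \label{ex:local}
  Take unary symbols $0$ and $1$. For $b\in\{0,1\}$, take the rules
  $a\to b(a)$, $b(c)\to c$ and $b(d)\to d$. For each infinite word $w$ over
  $\{0,1\}$, add $w\to c$ if $w$ contains infinitely many $1$s, and
  $w\to d$ otherwise. No term is fragile, and no single step changes the
  set of normal forms. Yet $a$ has the normal forms $c$ and $d$.
\end{exa}

Thus, for infinite left-hand sides, it is not enough to study single steps.
We must also control limits, which is the purpose of the next section.

\section{Commutation of Ranked Reductions}
\label{sec:comm}

Throughout this section $\R$ is weakly orthogonal, and $G$ is a set of
terms that is closed under reduction.

\subsection{Ranks}

When $G$ is the set of all terms, the following definition is the
coinductive presentation of strong $m$-convergence by Endrullis et al.\
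\cite{ehhps18}, with ordinal annotations as in \cite{cs26}. A smaller $G$
restricts where a reduction may work.

\begin{defi}[ranked reductions]
  \label{def:rank}
  A \emph{$G$-step} is a root step $l\sigma\to r\sigma$ such that
  $l\sigma|_\pi\in G$ for all $\pi\in\fpos(l)\setminus\{\eps\}$. By
  recursion on the ordinal $\alpha$, we define two relations.
  \begin{itemize}
  \item A \emph{head phase} $s\Hd^G_\alpha u$ is a finite sequence of
    \emph{moves}. Each move is a $G$-step or belongs to $\I^G_\beta$ for
    some $\beta<\alpha$.
  \item $\E^G_\alpha$ is the largest relation $X$ such that $s\mathrel X t$
    implies
    \begin{equation}
      \label{eq:rank}
      s\lift X t,\qquad\text{or}\qquad
      t\in G\text{ and }s\Hd^G_\alpha u\lift X t\text{ for some }u.
    \end{equation}
  \end{itemize}
  We omit $\alpha$ for the union over all ordinals, and we omit $G$ when it
  is the set of all terms.
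\end{defi}

\begin{lem}[ranked reductions]
  \label{lem:rank}\leavevmode
  \begin{enumerate}
  \item $\E^G_\alpha$ is reflexive and
    ${\I^G_\alpha}\subseteq{\E^G_\alpha}\subseteq{\pto}$. If
    $\sigma\E^G_\alpha\sigma'$, then $t\sigma\E^G_\alpha t\sigma'$.
  \item If $\beta<\alpha$, then ${\E^G_\beta}\subseteq{\Hd^G_\alpha}$ and
    ${\E^G_\beta}\circ{\E^G_\alpha}\subseteq{\E^G_\alpha}$. Hence
    $\E^G_\alpha$ increases with $\alpha$, and $\E^G$ is transitive.
  \item If $s\E^G_\alpha t$, then either $s\I^G_\alpha t$, or $t\in G$ and
    $s\Hd^G_\alpha u\I^G_\alpha t$ by a head phase that contains a
    $G$-step.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) The inclusion in $\pto$ follows by induction on $\alpha$ from
  Lemma~\ref{lem:layer}. The rest follows from maximality.

  (ii) The first inclusion is immediate from \eqref{eq:rank}. For the
  second, we check \eqref{eq:rank} for $X={\E^G_\beta}\circ{\E^G_\alpha}$.
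  Let $s\E^G_\beta t\E^G_\alpha w$. If both pairs satisfy the first
  alternative, then $s\lift X w$. Otherwise $t\in G$ or $w\in G$, so
  $w\in G$. Then $s\Hd^G_\alpha t\Hd^G_\alpha u\I^G_\alpha w$ for some $u$,
  and $u\lift X w$ by reflexivity.

  (iii) If the head phase has no $G$-step, apply (ii) to the arguments.
\end{proof}

Weak orthogonality enters through the next lemma. A root step either
survives a ranked reduction or is absorbed by it, and the rank does not
grow.

\begin{lem}[projection of root steps]
  \label{lem:root}
  Let $l\to r$ be a rule and $l\sigma\E^G_\alpha t$. Then $t=l\sigma'$ with
  $\sigma\E^G_\alpha\sigma'$, or $r\sigma\E^G_\alpha t$. If $\R$ is almost
  orthogonal and $l\sigma\I^G_\alpha t$, then the first alternative holds.
\end{lem}
\begin{proof}
  We use induction on $\alpha$. If $l\sigma|_\pi\I^G_\alpha t|_\pi$ for all
  $\pi\in\fpos(l)$, then the first alternative holds by linearity.
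  Otherwise, let $\pi\in\fpos(l)$ be a minimal position at which this
  fails. Then $l\sigma|_\pi\E^G_\alpha t|_\pi$, and
  Lemma~\ref{lem:rank}(iii) gives $t|_\pi\in G$ and a head phase
  $l\sigma|_\pi=a_0,a_1,\dots$ containing a $G$-step. Let $a_j\to a_{j+1}$
  be the first one. Under the additional hypotheses of the lemma we have
  $\pi\ne\eps$, so this contradicts Lemma~\ref{lem:pattern}.

  In general, put $b_i=l\sigma[a_i]_\pi$. The rest of the head phase shows
  $a_i\E^G_\alpha t|_\pi$. By minimality of $\pi$, it follows that
  $b_i\E^G_\alpha t$. For $i<j$ we have $b_i\E^G_\beta b_{i+1}$ with some
  $\beta<\alpha$. Apply the induction hypothesis to these pairs in turn,
  starting from $b_0=l\sigma$. If $b_i=l\sigma_i$, then either
  $b_{i+1}=l\sigma_{i+1}$ and $r\sigma_i\E^G_\beta r\sigma_{i+1}$, or
  $r\sigma_i\E^G_\beta b_{i+1}$ and we stop. If we arrive at
  $b_j=l\sigma_j$, then the step at $\pi$ gives an overlap, so
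  $b_{j+1}=r\sigma_j$. In either case, $r\sigma$ reaches some $b_i$ by
  finitely many reductions of rank below $\alpha$. By
  Lemma~\ref{lem:rank}(ii), $r\sigma\E^G_\alpha t$.
\end{proof}

\subsection{Commutation}

\begin{prop}[commutation]
  \label{prop:comm}
  Assume that
  \begin{itemize}
  \item[(a)] no fragile term has a reduct in $G$, or
  \item[(b)] $\R$ is almost orthogonal and $G$ is the set of stable terms.
  \end{itemize}
  If $s\E_\alpha t$ and $s\E^G_\beta u$, then there is a term $w$ with
  $t\E^G_\beta w$ and $u\E_\alpha w$.
\end{prop}
\begin{proof}
  We use induction on $(\alpha,\beta)$ in the product order. Call $(s,t,u)$
  a \emph{peak} if $s\E_\alpha t$ and $s\E^G_\beta u$. Head phases can be
  projected:
  \begin{itemize}
  \item[(L)] If $s\Hd_\alpha s'$ and $s\E^G_\beta u$, then
    $s'\E^G_\beta u'$ and $u\Hd_\alpha u'$ for some $u'$.
  \item[(R)] If $s\Hd^G_\beta s'$ and $s\E_\alpha t$, then $s'\E_\alpha t'$
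    and $t\Hd^G_\beta t'$ for some $t'$.
  \end{itemize}
  It suffices to check this for a single move. For a root step, use
  Lemma~\ref{lem:root}. A surviving $G$-step is again a $G$-step, since $G$
  is closed under reduction. For any other move, use the induction
  hypothesis and Lemma~\ref{lem:rank}(ii).

  We now transform a peak $(s,t,u)$ repeatedly. If $s\I_\alpha t$ fails,
  Lemma~\ref{lem:rank}(iii) gives $s\Hd_\alpha s'\I_\alpha t$ with a root
  step, and (L) gives a peak $(s',t,u')$. We call this a \emph{left turn}.
  If $s\I_\alpha t$ holds but $s\I^G_\beta u$ fails, then $u\in G$ and
  $s\Hd^G_\beta s'\I^G_\beta u$ with a root step, and (R) gives a peak
  $(s',t',u)$. We call this a \emph{right turn}. Left and right turns
  alternate.

  The process terminates. To see this, consider a peak $(s,t,u)$ that
  results from a right turn, so that $s\I^G_\beta u\in G$. In case (a), $s$
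  is not fragile, so only finitely many turns follow. In case (b), no turn
  follows. Indeed, a left turn would lead from $s$ to a redex $v$ by moves
  in $\I_\gamma$ with $\gamma<\alpha$. The induction hypothesis, applied to
  the arguments for each of these moves, gives a term $v'$ with
  $v\I^G_\beta v'$ and $u\pto v'$. By Lemma~\ref{lem:root}, $v'$ is a
  redex. This contradicts the stability of $u$.

  So every peak $p=(s,t,u)$ leads to a peak
  $(f(\vec s\,),f(\vec t\,),f(\vec u\,))$ in which all
  $p_i=(s_i,t_i,u_i)$ are peaks. We have $u\Hd_\alpha f(\vec u\,)$. If
  there was no right turn, then $t=f(\vec t\,)$. Otherwise
  $t\Hd^G_\beta f(\vec t\,)$ and $f(\vec u\,)\in G$. Fix such a choice for
  every peak, and define corecursively $w(p)=f(w(p_0),w(p_1),\dots)$.

  The pairs $(u,w(p))$ satisfy \eqref{eq:rank} for $\E_\alpha$, so
  $u\E_\alpha w(p)$ for all peaks. In particular $f(\vec u\,)\pto w(p)$,
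  whence $w(p)\in G$ if there was a right turn. Therefore the pairs
  $(t,w(p))$ satisfy \eqref{eq:rank} for $\E^G_\beta$, and
  $t\E^G_\beta w(p)$.
\end{proof}

The reductions delivered by standardisation have ranks.

\begin{lem}[ranks of standard reductions]
  \label{lem:stdrank}
  Let $G$ be the set of all terms, or let $\R$ and $G$ be as in
  Proposition~\ref{prop:comm}(b). If $s\gg_P w$ and $w|_\pi\in G$ for all
  $\pi\in P$, then $s\E^G w$.
\end{lem}
\begin{proof}
  Suppose first that every premise of $s\gg_P w$ is a head phase. Choose
  $\alpha$ above all their ranks. Then the pairs $(s_\pi,w|_\pi)$, together
  with the identity, satisfy \eqref{eq:rank}, so $s\E^G_\alpha w$.

  It remains to show ${\hd}\subseteq{\Hd^G}$, by induction on derivations.
  Let $s\hd r\sigma$ be derived from $s\gg_{\fpos(l)}l\sigma$ with
  $l=f(\vec l\,)$. The premise at the root gives $s\Hd^G f(\vec s\,)$. We
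  have $l\sigma|_\pi\in G$ for $\pi\in\fpos(l)\setminus\{\eps\}$, trivially
  or by Lemma~\ref{lem:pattern}. So $s_i\E^G l_i\sigma$ by the first
  paragraph. One move leads from $f(\vec s\,)$ to $l\sigma$, and a $G$-step
  leads on to $r\sigma$.
\end{proof}

\section{Infinitary Confluence}
\label{sec:cr}

We apply Proposition~\ref{prop:comm} twice. Case (b) shows that almost
orthogonal systems are $\bot$-consistent. Case (a) shows that
$\bot$-consistency implies confluence.

\subsection{Almost Orthogonal Systems}

In this subsection $\R$ is almost orthogonal and $G$ is the set of stable
terms.

\begin{lem}[preservation of fragility]
  \label{lem:frag}
  If $s$ is fragile and $s\E^G t$, then $t$ is fragile.
\end{lem}
\begin{proof}
  Root steps preserve fragility. Indeed, let $l\sigma$ be fragile. By
  Lemma~\ref{lem:pattern}, the first root step of a destructive reduction
  from $l\sigma$ is applied to some $l\sigma'$ with $\sigma\pto\sigma'$.
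  Whichever rule it uses, it yields $r\sigma'$. This term is fragile and is
  a reduct of $r\sigma$.

  We proceed by induction on the rank $\beta$ of $s\E^G_\beta t$. By the
  above and the induction hypothesis, $\Hd^G_\beta$ preserves fragility. So
  $u\I^G_\beta t$ for some fragile $u$. By Corollary~\ref{cor:std}(iii) and
  Lemma~\ref{lem:stdrank}, $u\I l\sigma$ for a redex $l\sigma$ with fragile
  contractum $r\sigma$. Proposition~\ref{prop:comm}, applied to the
  arguments, gives $t'$ with $l\sigma\I^G_\beta t'$ and $t\pto t'$. By
  Lemma~\ref{lem:root}, $t'=l\sigma'$ with $\sigma\E^G_\beta\sigma'$.

  Thus $t$ reduces to $r\sigma'$ by a reduction that ends in a root step,
  and $r\sigma\E^G_\beta r\sigma'$ with $r\sigma$ fragile. Repeating the
  argument with this pair gives infinitely many root steps from $t$.
\end{proof}

\begin{prop}[$\bot$-consistency]
  \label{prop:ao}
  Every almost orthogonal TRS is $\bot$-consistent.
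\end{prop}
\begin{proof}
  First, no fragile term $s$ reduces to an instance of $p=l|_\pi$, where
  $l$ is a left-hand side and $\pi\in\fpos(l)\setminus\{\eps\}$. Otherwise
  $s\gg_{\fpos(p)}p\sigma_0$ by Corollary~\ref{cor:std}(i). The subterms of
  $p\sigma_0$ at positions in $\fpos(p)$ are stable by
  Lemma~\ref{lem:pattern}. So $s\E^G p\sigma_0$ by Lemma~\ref{lem:stdrank},
  and the stable term $p\sigma_0$ would be fragile by Lemma~\ref{lem:frag}.

  Now let $s$ be fragile with a normal form $n$. Take $F$, $P$ and $w$ for
  $s\pto n$ from Corollary~\ref{cor:std}(ii). We claim that no reduction
  from $w$ has a step in $P$. Consider the first such step, at $\pi\in P$
  and with left-hand side $l$. The term to which it applies still agrees
  with $n$ on $P$. Since $n|_\pi$ is not a redex, $\pi\pi'\in F$ for some
  $\pi'\in\fpos(l)\setminus\{\eps\}$. By Lemma~\ref{lem:basic}(ii), the
  fragile term $w|_{\pi\pi'}$ reduces to an instance of $l|_{\pi'}$, which
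  we have just excluded.

  Hence $w|_\pi$ is stable for all $\pi\in P$. By Lemmas~\ref{lem:stdrank}
  and~\ref{lem:frag}, $w$ is fragile. So $\eps\notin P$, that is, $n=\bot$.
\end{proof}

\subsection{Weakly Orthogonal Systems}

In this subsection $\R$ is weakly orthogonal and $\bot$-consistent. Let $U$
be the set of terms that reduce to $\bot$, and let $G$ be its complement.
By Lemma~\ref{lem:bot} and Theorem~\ref{thm:wn},
\begin{equation}
  \label{eq:U}
  s\pto t\quad\text{implies}\quad s\in U\iff t\in U.
\end{equation}
So $G$ is closed under reduction and satisfies
Proposition~\ref{prop:comm}(a). The only normal form in $U$ is $\bot$.

The plan is to compute a normal form by a reduction that never matches a
pattern against a term in $U$, and then to show that no other reduction
changes this normal form.

\begin{defi}[evaluation]
  Write $w\cut t$ if $t$ arises from $w$ by replacing some subterms that
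  lie in $U$ with $\bot$. Write $s\Downarrow n$ if $n$ is a normal form and
  $s\E^G w\cut n$ for some $w$.
\end{defi}

By Lemma~\ref{lem:layer}, ${\cut}\subseteq{\pto}$. With \eqref{eq:U} it
follows that $\cut$ is transitive.

\begin{lem}[cutting to a normal form]
  \label{lem:cut}
  Let $w\cut n$, where $n$ is a normal form.
  \begin{enumerate}
  \item For $\pi\in\pos(n)$, we have $w|_\pi\in U$ iff $n(\pi)=\bot$. Hence
    $w$ determines $n$.
  \item If $w\E^G w'$, then $w'\cut n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Part (i) follows from $w|_\pi\pto n|_\pi$ and \eqref{eq:U}.

  For (ii) we use induction on the rank $\beta$. We claim that
  $w\I^G_\beta w'$ if $n\ne\bot$. Otherwise, by Lemma~\ref{lem:rank}(iii),
  moves of lower rank lead from $w$ to a term $l\sigma$ that admits a
  $G$-step. By the induction hypothesis, $l\sigma\cut n$. No position in
  $\fpos(l)$ is a $\bot$-position of $n$: this holds for $\eps$ by
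  assumption, and for the others by the definition of a $G$-step. So $n$ is
  a redex, a contradiction.

  Applying the claim top-down, we find that $w'$ agrees with $n$ at all
  non-$\bot$ positions of $n$. At each $\bot$-position $\pi$ of $n$ we have
  $w|_\pi\pto w'|_\pi$, so $w'|_\pi\in U$.
\end{proof}

\begin{lem}[coinduction for evaluation]
  \label{lem:coind}
  Let $Y$ be a set of pairs $(t,n)$ of terms, each satisfying one of the
  following:
  \begin{itemize}
  \item $t\in U$ and $n=\bot$;
  \item $t\in G$, $n=f(\vec n)$, and $t\E^G f(\vec t\,)$ with
    $(t_i,n_i)\in Y$ for all $i$.
  \end{itemize}
  Then for each $(t,n)\in Y$ there is a term $w$ with $t\E^G w\cut n$, and
  $w|_\pi\in G$ for all non-$\bot$ positions $\pi$ of $n$.
\end{lem}
\begin{proof}
  Unfolding gives pairs $(t_\pi,n|_\pi)\in Y$ for $\pi\in\pos(n)$. The
  second case applies exactly at the non-$\bot$ positions of $n$, by
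  \eqref{eq:U}. Let $w$ be $n$ with $t_\pi$ put at each $\bot$-position
  $\pi$. Then $w\cut n$. By Lemma~\ref{lem:layer}, $t_\pi\pto w|_\pi$, so
  $w|_\pi\in G$ at the non-$\bot$ positions. Choose $\alpha$ above all
  ranks used. By Lemma~\ref{lem:rank}(ii), the pairs $(t_\pi,w|_\pi)$,
  together with the identity, satisfy \eqref{eq:rank}.
\end{proof}

\begin{lem}[existence]
  \label{lem:exist}
  For every term $s$ there is a term $n$ with $s\Downarrow n$.
\end{lem}
\begin{proof}
  A term $s\in G$ is not fragile, and $G$-steps between terms in $G$ belong
  to $\E^G$. Hence we can choose $s\E^G s^*$ such that no term $v$ with
  $s^*\E^G v$ admits a $G$-step. Define $N(s)=\bot$ for $s\in U$, and
  corecursively $N(s)=f(N(s_0),N(s_1),\dots)$ for $s\in G$ with
  $s^*=f(\vec s\,)$. Lemma~\ref{lem:coind} applies to the pairs $(s,N(s))$.

  It remains to show that no $N(s)$ is a redex. Suppose that one is. Then
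  $s\in G$. Take $s_i\E^G w_i\cut N(s_i)$ from Lemma~\ref{lem:coind}. The
  term $f(\vec w)$ agrees with $N(s)$ on the pattern of the redex, and its
  proper subterms at pattern positions lie in $G$. So it admits a $G$-step,
  although $s^*\E^G f(\vec w)$.
\end{proof}

The next lemma covers all root steps, including those whose pattern reaches
into a term in $U$. Once its variables are normalised, such a step turns
out to act inside that term only.

\begin{lem}[invariance under root steps]
  \label{lem:invroot}
  If $l\to r$ is a rule and $l\sigma\Downarrow n$, then
  $r\sigma\Downarrow n$.
\end{lem}
\begin{proof}
  Let $l\sigma\E^G w\cut n$. By Lemma~\ref{lem:root}, either
  $r\sigma\E^G w$ and we are done, or $w=l\sigma'$ with
  $\sigma\E^G\sigma'$. By Lemma~\ref{lem:exist}, there are substitutions
  with $\sigma'\E^G\mu\cut\nu$ such that all $\nu(x)$ are normal forms.
  Then $r\sigma\E^G r\mu\cut r\nu$, so it suffices to show $r\nu\cut n$.

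  We have $l\mu\cut n$ by Lemma~\ref{lem:cut}(ii), and also
  $l\mu\cut l\nu$. By Lemma~\ref{lem:cut}(i), passing from $l\mu$ to $l\nu$
  changes no symbol at a non-$\bot$ position of $n$. At each
  $\bot$-position of $n$, it replaces a term in $U$ by a reduct. Hence
  $l\nu\cut n$.

  Since $n$ is not a redex, $n(\pi)=\bot$ for some $\pi\in\fpos(l)$. The
  term $l\nu|_\pi$ lies in $U$ and is not $\bot$, so it contains a redex.
  As all $\nu(x)$ are normal forms, this redex is at a position in
  $\fpos(l)$. By weak orthogonality, contracting it turns $l\nu$ into
  $r\nu$. So $r\nu$ is $l\nu$ with the subterm at $\pi$ replaced by a
  reduct, which again lies in $U$. Thus $r\nu\cut n$.
\end{proof}

\begin{lem}[invariance under ranked reductions]
  \label{lem:inv}
  If $s\E_\alpha t$ and $s\Downarrow n$, then $t\Downarrow n$.
\end{lem}
\begin{proof}
  We use induction on $\alpha$. By the induction hypothesis and
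  Lemma~\ref{lem:invroot}, $\Hd_\alpha$ preserves $\Downarrow n$. Let $Y$
  be the set of pairs $(t,n)$ such that $s\E_\alpha t$ and $s\Downarrow n$
  for some $s$. We check the hypothesis of Lemma~\ref{lem:coind}. If
  $n=\bot$, then $t\in U$ by \eqref{eq:U}. Otherwise $s,t\in G$, and
  $n=f(\vec n)$ with $f\ne\bot$.

  Let $s\E^G w\cut n$. Proposition~\ref{prop:comm} gives a term $t'$ with
  $w\E_\alpha t'$ and $t\E^G t'$. If $w\I_\alpha t'$, then $w=f(\vec w)$
  and $t'=f(\vec t\,)$ with $w_i\E_\alpha t_i$ and $w_i\cut n_i$. So
  $(t_i,n_i)\in Y$, as required. Otherwise
  $w\Hd_\alpha s'\I_\alpha t'$ by a head phase with a root step. Then
  $s'\Downarrow n$, and we repeat this paragraph with $(s',t')$ in place of
  $(s,t)$. Each repetition adds a root step to a reduction from $s$. Since
  $s$ is not fragile, the first case eventually applies.
\end{proof}

\begin{thm}[infinitary confluence]
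  \label{thm:main}
  For a weakly orthogonal TRS, not necessarily left-finite, the following
  are equivalent:
  \begin{enumerate}
  \item the TRS is confluent w.r.t.\ strong $p$-convergence;
  \item every term has exactly one normal form;
  \item the TRS is $\bot$-consistent.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:wn}, (i) and (ii) are equivalent, and (ii) clearly
  implies (iii). Assume (iii). Given $s$, fix $n$ with $s\Downarrow n$, and
  let $n'$ be any normal form of $s$. By Corollary~\ref{cor:std}(ii) and
  Lemma~\ref{lem:stdrank}, applied with the set of all terms,
  $s\E w\cut n'$ for some $w$. By Lemma~\ref{lem:inv}, $w\E^G w'\cut n$ for
  some $w'$. Lemma~\ref{lem:cut}(ii) gives $w'\cut n'$, and
  Lemma~\ref{lem:cut}(i) gives $n=n'$.
\end{proof}

\subsection{Corollaries and Counterexamples}

\begin{cor}[Böhm trees without left-finiteness]
  \label{cor:ao}
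  Let $\R$ be almost orthogonal or, more generally, weakly orthogonal and
  $\bot$-consistent. Let $\B$ be its Böhm extension w.r.t.\ $\RA^\infty$.
  Then $\pto_\R$ equals $\mto_\B$, this relation is confluent, and every
  term has exactly one normal form. In particular, from each term at most
  one $\R$-normal form is reachable by $\mto_\R$.
\end{cor}
\begin{proof}
  Combine Proposition~\ref{prop:ao} with Theorems~\ref{thm:ra}
  and~\ref{thm:main}, and recall that ${\mto}\subseteq{\pto}$.
\end{proof}

Weakly orthogonal, left-finite systems with finitely many rules and no
collapsing rule are confluent in the metric model \cite{eghko14}. A single
rule shows that this fails in the partial order model.

\begin{exa}[a non-collapsing counterexample]
  \label{ex:ff}
  The rule $f(f(x))\to f(x)$ is weakly orthogonal and not collapsing. The
  term $f^\omega$ rewrites to itself at every position. Repeating the step
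  at the root gives $f^\omega\pto\bot$, and repeating the step just below
  the root gives $f^\omega\pto f(\bot)$. These are distinct normal forms.
  Moreover, $f^\omega$ is root-active, so the Böhm extension has the rule
  $f(\bot)\to\bot$, although $f(\bot)$ does not reduce to $\bot$. Hence
  $\bot$-consistency cannot be dropped from Theorem~\ref{thm:ra} either.
\end{exa}

Finally, Theorem~\ref{thm:main} needs left-linearity.

\begin{exa}[Klop's system \cite{klop80}]
  The rules $d(x,x)\to e$, $c(x)\to d(x,c(x))$ and $a\to c(a)$ have no
  overlaps between distinct rules or below the root. No term is fragile,
  since each root step advances the root symbol in the list $a,c,d,e$. We
  have $a\to^*d(c(a),c(a))\to e$, and therefore also
  $a\to^*c(e)\pto d(e,d(e,\dots))$. So $a$ has two normal forms.
\end{exa}

\section{Conclusions}
\label{sec:concl}

The consequences that Bahr draws from orthogonality and left-finiteness
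have separate causes. Normalisation, and the simulation of $p$-convergence
by $\bot$-rules, belong to the model itself. Compression comes from finite,
linear patterns. Confluence needs no finiteness, and among weakly
orthogonal systems it fails only when some term has both $\bot$ and another
term as normal forms.

\subsubsection*{Related Work}

The model, the notions of volatility and fragility, and the idea of
replacing destructive reductions by $\bot$-steps are due to Bahr
\cite{bahr14}. He later proved a correspondence and a compression property
for term graphs \cite{bahr17}. Böhm extensions, and the strategy of proving
confluence through reductions that avoid meaningless subterms, come from
Kennaway et al.\ \cite{kksv95,kov99}.

In the metric model, compression for left-linear, left-finite systems goes
back to \cite{kksv95}. Ketema \cite{ketema12} derives it from
standardisation, and there are coinductive proofs by Endrullis et al.\
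\cite{ehhps18} and by Cerda and Saurin \cite{cs26}. Section~\ref{sec:ll}
takes the same route and adds the treatment of volatile positions.

Endrullis et al.\ \cite{eghko14} showed that the weakly orthogonal rules
$P(S(x))\to x$ and $S(P(x))\to x$ admit a term with the normal forms
$S^\omega$ and $P^\omega$. They observe that this term is root-active, so
the system is not $\bot$-consistent. Theorem~\ref{thm:main} shows that
every weakly orthogonal counterexample to unique normal forms involves such
a failure.

Czajka \cite{czajka15} proves metric confluence modulo root-active terms,
by coinduction, for nearly orthogonal systems. These allow some non-trivial
overlaps at the root but none below it, so the class is incomparable with
the weakly orthogonal one. Confluence modulo root-active terms does not
imply confluence in the partial order model, as the rules $a\to a$ and
$a\to b$ show.

\subsubsection*{Future Work}

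For overlaps below the root, we have no syntactic test for
$\bot$-consistency. For systems that are not weakly orthogonal,
Proposition~\ref{prop:local} characterises confluence in the left-linear,
left-finite case, but Example~\ref{ex:local} shows that infinite left-hand
sides need a different criterion. We have not treated weak $p$-convergence.

\end{document}
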